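# A short proof that δₘ is the coercivity threshold of the quantized Ding functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rubinstein, Tian and Zhang proved that the Fujita–Odaka invariant $\delta_m$ is the optimal exponent in a quantized Moser–Trudinger inequality and the coercivity threshold of the quantized Ding functional. They deduced that it governs the existence of balanced metrics. We give a short proof of these results that uses neither the Demailly–Kollár semicontinuity theorem nor the valuative description of $\delta_m$. It rests on an exact integral identity and one convexity computation.

## 1. Introduction

### Setting and statements

Let $X$ be a connected projective manifold of dimension $n\ge1$, and let $L$ be an ample $\mathbb Q$-line bundle. Fix $m$ such that $mL$ is a very ample line bundle, and put $N=\dim H^0(X,mL)$. Following Fujita–Odaka [FO], set
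$$
\delta_m(L)=\inf_\sigma\operatorname{lct}(X,D_\sigma),\qquad D_\sigma=\frac1{mN}\sum_{i=1}^N\operatorname{div}\sigma_i,
$$
where $\sigma=(\sigma_1,\dots,\sigma_N)$ runs over the bases of $H^0(X,mL)$.

Fix a smooth metric $h$ on $L$ with curvature $\omega=-dd^c\log h>0$, where $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Fix also a smooth positive volume form $\mu$ and a Hermitian inner product $H$ on $H^0(X,mL)$. Write $|\sigma_i|$ for the pointwise $h^m$-norm.

Each basis $\sigma$ defines a potential and its energy:
$$
\varphi=\frac1m\log\sum_i|\sigma_i|^2,\qquad E_m(\varphi)=\frac1{mN}\log\det\big(H(\sigma_i,\sigma_j)\big).
$$
These potentials form the Bergman space $\mathcal B_m$. The *quantized Ding functional* is
$$
F_\delta(\varphi)=-\frac1\delta\log\int_Xe^{-\delta\varphi}\,d\mu-E_m(\varphi),\qquad \delta>0.
$$
It is *coercive* if $F_\delta(\varphi)\ge\varepsilon(\sup_X\varphi-E_m(\varphi))-C$ on $\mathcal B_m$ for some $\varepsilon,C>0$. The analytic threshold, written $\delta^A_m(L)$ in [RTZ], is
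$$
\delta_m^{\rm an}(L)=\sup\Big\{\delta>0:\ \sup_{\varphi\in\mathcal B_m}\int_Xe^{-\delta(\varphi-E_m(\varphi))}\,d\mu<\infty\Big\}.
$$
Changing $H$ adds a constant to $E_m$, and any two choices of $\mu$ are comparable. So coercivity and $\delta_m^{\rm an}$ do not depend on $H$ or $\mu$.

By a *ray* we mean a path $t\mapsto\frac1m\log\sum_ie^{t\lambda_i}|\sigma_i|^2$, $t\geq 0$, where $\sigma$ is $H$-orthonormal, $\lambda\in\mathbb R^N\setminus\{0\}$ and $\sum_i\lambda_i=0$.

**Theorem A.** *For $\delta>0$ the following are equivalent:*

- *(a) $\delta<\delta_m(L)$;*
- *(b) $\delta<\delta_m^{\rm an}(L)$;*
- *(c) $F_\delta$ tends to $+\infty$ along every ray;*
- *(d) $F_\delta$ is coercive.*

*In particular, $\delta_m^{\rm an}(L)=\delta_m(L)$.*

Given a smooth form $\theta$ in the class $c_1(X)-c_1(L)$, choose $\mu$ with $-dd^c\log\mu=\omega+\theta$. A *$\theta$-balanced metric of level $m$* is a form $\omega+dd^c\varphi$, where $\varphi\in\mathcal B_m$ is a critical point of $F_1$.

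**Theorem B.**

- *(i) If $\delta_m(L)>1$, there is a $\theta$-balanced metric of level $m$.*
- *(ii) Suppose $\theta\ge0$. If such a metric exists, then $\delta_m(L)\ge1$. If it is also unique, then $\delta_m(L)>1$.*

Section 6 extends both theorems to klt currents $\theta$.

### Previous work

The equivalence of (a), (b) and (d), and Theorem B, are due to Rubinstein–Tian–Zhang [RTZ, Theorems 2.3 and 2.8, Proposition 4.9]. Theirs is the only proof I know of. It has four parts.

1. The bound $\delta_m\le\delta_m^{\rm an}$ combines the AM–GM inequality with an integral estimate that is uniform over all orthonormal bases. That estimate comes from the Demailly–Kollár theorem [DK], whose proof in [DK] uses Ohsawa–Takegoshi extension.
2. The opposite bound uses the valuative formula for $\delta_m$, bases adapted to a divisorial filtration, and a local estimate on a birational model.
3. The coercivity statement adds the $\alpha_m$-invariant and pseudoeffective thresholds.
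4. Theorem B adds Berndtsson's convexity theorem [B3], a quantized $d_1$-distance, and the argument of Darvas–Rubinstein [DR].

Later work builds on these ingredients. Zhang [Z] and Hashimoto [Ha] use the theorem of [RTZ] as an input. Darvas–Zhang [DZ] reduce the infinite-dimensional problem to rays for arbitrary twists, again through Demailly–Kollár continuity. Nguyen–Wang [NW] give another proof of the Demailly–Kollár theorem, from a refined Hörmander estimate.

### What is new

The contribution of this note is the proof, which rests on two observations.

- The integral that detects $\operatorname{lct}(X,D_\sigma)$ equals, up to a constant factor, the integral of $e^{-\delta F_\delta}$ over the diagonal rescalings of $\sigma$ (Lemma 1). This replaces parts 2 and 3.
- Although $F_\delta$ need not be convex, it differs by a bounded amount from the minimum of a compact family of functions that are convex along rays (Proposition 3). So it suffices to test one ray at a time, and the uniform estimate of part 1 is not needed. The same criterion settles the uniqueness case of Theorem B.

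The convexity statement and its proof (Lemma 2) are Berndtsson's [B1]. Its rank-one case is already needed in [RTZ], and we include the whole computation. The use of a base-point-free adjoint system comes from Berndtsson's work on openness [B2], which also contains a one-parameter integral representation in the spirit of Lemma 1. The AM–GM step is from [RTZ].

### Standard facts used

Besides Serre's theorem on global generation, the proofs of Theorems A and B use two textbook facts.

**(L)** *The analytic description of the log canonical threshold* [K, §§3 and 8]:
$$
I_\delta(\sigma):=\int_X\prod_i|\sigma_i|^{-2\delta/(mN)}\,d\mu<\infty\iff\delta<\operatorname{lct}(X,D_\sigma).
$$

**(H)** *Hörmander's estimate* [D, Ch. VIII, Theorem 6.1], in the smooth compact case. Let $M$ be a line bundle on $X$ with a smooth metric $e^{-\Phi}$ satisfying $i\partial\bar\partial\Phi>0$. Let $P$ be the $L^2$ projection onto $H^0(X,K_X+M)$. Then for $u\in H^0(X,K_X+M)$ and $a\in C^\infty(X)$,
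$$
\int_X|au-P(au)|^2e^{-\Phi}\le\int_X|\bar\partial a|^2_{i\partial\bar\partial\Phi}\,|u|^2e^{-\Phi}.
$$
Here $|u|^2e^{-\Phi}$ denotes the measure $i^{n^2}u\wedge\bar u\,e^{-\Phi}$.

## 2. Coordinates and an integral identity

Fix an $H$-orthonormal basis $s$, viewed as a column vector. Let $\mathfrak p$ be the space of traceless Hermitian $N\times N$ matrices, with operator norm $|A|$. For $A\in\mathfrak p$ put
$$
\varphi_A=\frac1m\log|e^{A/2}s|^2,\qquad Z_\delta(A)=\int_Xe^{-\delta\varphi_A}\,d\mu.
$$

By polar decomposition, every element of $\mathcal B_m$ has the form $\varphi_A+b$ with $A\in\mathfrak p$ and $b\in\mathbb R$. This expression is unique. Indeed, a relation $\sum Q_{ij}\overline{s_i(z)}s_j(z)\equiv0$ in a chart polarizes to $\sum Q_{ij}\overline{s_i(w)}s_j(z)\equiv0$, which forces $Q=0$. We have
$$
E_m(\varphi_A+b)=b,\qquad F_\delta(\varphi_A+b)=-\frac1\delta\log Z_\delta(A).
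$$

Diagonalizing $A$ gives
$$
\varphi_{tA}=\frac1m\log\sum_ie^{t\lambda_i}|\sigma_i|^2, \tag{1}
$$
where $\sigma$ is $H$-orthonormal and the $\lambda_i$ are the eigenvalues of $A$. So the rays are the paths $\varphi_{tA}$ with $A\ne0$.

Since $A$ is traceless, $\max_i\lambda_i\ge|A|/N$. The sup norm on $H^0(X,mL)$ is equivalent to the $H$-norm, and $\varphi_0$ is bounded. Hence (1) gives
$$
\frac{|A|}{mN}-C\le\sup_X\varphi_A\le\sup_X|\varphi_A|\le\frac{|A|}m+C. \tag{2}
$$
Therefore
$$
F_\delta\text{ is coercive}\iff Z_\delta(A)\le Ce^{-\varepsilon|A|}\text{ on }\mathfrak p\text{ for some }\varepsilon,C>0. \tag{3}
$$

Identify $\Lambda=\{\lambda\in\mathbb R^N:\sum_i\lambda_i=0\}$ with the diagonal matrices in $\mathfrak p$, and give it Lebesgue measure.

**Lemma 1.** *There is a constant $\kappa=\kappa(N,\delta/m)\in(0,\infty)$ such that*
$$
\int_\Lambda Z_\delta(\lambda)\,d\lambda=\kappa\,I_\delta(s).
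$$

*Proof.* Let $\kappa=\int_\Lambda(\sum_ie^{\lambda_i})^{-\delta/m}d\lambda$. This is finite because $\max_i\lambda_i\ge|\lambda|/N$.

At a point of $X$ where no $s_i$ vanishes, write $|s_i|^2=Ge^{\beta_i}$, with $G=\prod_i|s_i|^{2/N}$ and $\beta\in\Lambda$. By translation invariance,
$$
\int_\Lambda e^{-\delta\varphi_\lambda}\,d\lambda=G^{-\delta/m}\int_\Lambda\Big(\sum_ie^{\lambda_i+\beta_i}\Big)^{-\delta/m}d\lambda=\kappa\,G^{-\delta/m}.
$$
Integrate over $X$ and apply Tonelli's theorem. ∎

## 3. Coercivity can be tested on rays

Let $M$ be a line bundle with a smooth metric $g$ of curvature at least $\delta\omega$. On $W=H^0(X,K_X+M)$ consider the norms
$$
\|u\|_A^2=\int_X|u|_g^2\,e^{-\delta\varphi_A},\qquad A\in\mathfrak p.
$$
We use the same notation for the dual norms on $W^*$.

**Lemma 2** (Berndtsson). *For $A\in\mathfrak p$ and $0\ne\xi\in W^*$, the function $t\mapsto\log\|\xi\|^2_{tA}$ is convex on $\mathbb R$.*

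*Proof.* Write $ge^{-\delta\varphi_{tA}}=e^{-\Phi_t}$ locally, and denote $t$-derivatives by dots. The functions $\dot\Phi$ and $\ddot\Phi$ are globally defined. Regard the $\sigma_i$ in (1) as local holomorphic functions. Then for $\tau\in\mathbb C$,
$$
\Phi_{\operatorname{Re}\tau}(z)=\chi(z)+\frac\delta m\log\sum_i|e^{\tau\lambda_i/2}\sigma_i(z)|^2,
$$
where $\chi$ is plurisubharmonic by the curvature assumption. This function is plurisubharmonic in $(\tau,z)$. It is strictly so in $z$, because $mL$ is very ample. Taking the Schur complement in its complex Hessian gives
$$
\ddot\Phi\ge|\bar\partial\dot\Phi|^2_{i\partial\bar\partial\Phi}. \tag{4}
$$

From now on, norms and inner products are those at time $t$. Let $u=u_t\in W$ represent $\xi$, so that $\xi(v)=\langle v,u\rangle$ for all $v\in W$. It depends smoothly on $t$. Differentiating gives $\langle v,\dot u-\dot\Phi u\rangle=0$ for all $v\in W$, that is, $\dot u=P(\dot\Phi u)$.

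For $q=\|\xi\|^2=\|u\|^2=\xi(u)$ we obtain $\dot q=\langle\dot u,u\rangle=\langle\dot\Phi u,u\rangle$. Differentiating the last expression gives
$$
\begin{aligned}
\ddot q&=\langle\ddot\Phi u,u\rangle+2\operatorname{Re}\langle\dot\Phi u,\dot u\rangle-\|\dot\Phi u\|^2\\
&=\langle\ddot\Phi u,u\rangle-\|\dot\Phi u-\dot u\|^2+\|\dot u\|^2\ \ge\ \|\dot u\|^2.
\end{aligned}
$$
The inequality follows from (H) with $a=\dot\Phi$, together with (4). Thus $q\ddot q\ge\|u\|^2\|\dot u\|^2\ge\dot q^{\,2}$, which says that $\log q$ is convex. ∎

**Proposition 3.** *If $Z_\delta(tA)\to0$ as $t\to\infty$ for every nonzero $A\in\mathfrak p$, then $F_\delta$ is coercive.*

*Proof.* Take $M=kL$ and $g=h^k$, where $k>\delta$ is a multiple of $m$ such that $K_X+kL$ is globally generated. Let $(u_j)$ be an orthonormal basis of $(W,\|\cdot\|_0)$. The $u_j$ have no common zero, so the measure $\sum_j|u_j|_g^2$ is comparable to $\mu$. With constants independent of $A$, we therefore have
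$$
Z_\delta(A)\asymp\sum_j\|u_j\|_A^2\asymp\max_{\|u\|_0=1}\|u\|_A^2=\max_{\|\xi\|_0=1}\|\xi\|_A^{-2}. \tag{5}
$$
The second step compares the trace of a positive matrix with its largest eigenvalue. The third holds because dualizing inverts the eigenvalues.

Consider the compact set $S=\{(A,\xi):|A|=1,\ \|\xi\|_0=1\}$. For $p=(A,\xi)\in S$, put $f_p(t)=\log\|\xi\|_{tA}^2$. This is continuous in $(p,t)$ and vanishes at $t=0$. It is convex in $t$ by Lemma 2, so $f_p(t)/t$ is nondecreasing for $t>0$. By (5) and the hypothesis, $f_p(t)\to\infty$.

It follows that the open sets $\{p:f_p(T)>1\}$ increase with $T>0$ and cover $S$. By compactness, one of them is all of $S$. For this $T$ we have $f_p(t)\ge t/T$ for all $p\in S$ and $t\ge T$.

Now (5) gives $Z_\delta(A)\le Ce^{-|A|/T}$ for $|A|\ge T$. After enlarging $C$ this holds for all $A$, and (3) applies. ∎

## 4. Proof of Theorem A

**Each of (a) and (b) implies (c).** Fix $A\ne0$. Some $\lambda_i$ in (1) is positive, so $e^{-\delta\varphi_{tA}}\to0$ almost everywhere as $t\to\infty$.

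Under (a), the AM–GM inequality gives
$$
e^{-\delta\varphi_{tA}}\le\prod_i|\sigma_i|^{-2\delta/(mN)},
$$
and the right side is integrable by (L). Under (b), $Z_\gamma$ is bounded for some $\gamma>\delta$, so the functions $e^{-\delta\varphi_{tA}}$ are bounded in $L^{\gamma/\delta}(\mu)$.

In either case these functions are uniformly integrable. Hence $Z_\delta(tA)\to0$ by Vitali's convergence theorem, which is (c).

**(c) implies (d).** This is Proposition 3.

**(d) implies (a) and (b).** By (2) and (3), for $\gamma>\delta$,
$$
Z_\gamma(A)\le e^{(\gamma-\delta)\sup_X|\varphi_A|}Z_\delta(A)\le C_\gamma\,e^{-(\varepsilon-(\gamma-\delta)/m)|A|}.
$$
So $F_\gamma$ is coercive for $\gamma=\delta+m\varepsilon/2$. In particular $\delta_m^{\rm an}(L)\ge\gamma>\delta$, which is (b).

Now let $s$ be any basis. Coercivity of $F_\gamma$ does not depend on $H$, so we may choose $H$ to make $s$ orthonormal. By (3), $Z_\gamma$ is integrable over $\Lambda$. Lemma 1 gives $I_\gamma(s)<\infty$, so $\operatorname{lct}(X,D_s)>\gamma$ by (L). Since $\gamma$ does not depend on $s$, we get $\delta_m(L)\ge\gamma>\delta$, which is (a). ∎

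## 5. Proof of Theorem B

Write $F(A)=F_1(\varphi_A)=-\log Z_1(A)$.

**(i)** By Theorem A and (3), $F(A)\to\infty$ as $|A|\to\infty$. So $F$ attains a minimum on $\mathfrak p$. Since $F_1$ is unchanged by adding constants to $\varphi$, this gives a critical point on $\mathcal B_m$.

**(ii)** The volume form $\mu$ is a metric on $M=-K_X$, with curvature $\omega+\theta\ge\omega$. Here $W=\mathbb C$. For the functional with $\xi(1)=1$ we have $\log\|\xi\|_A^2=F(A)$. By Lemma 2, $t\mapsto F(tA)$ is convex for every $A$, whatever the choice of $H$.

Choose $H$ so that the given balanced potential is $\varphi_0$. Then $0$ is a critical point of $F$, and by convexity it is a global minimum. Thus $Z_1$ is bounded, and $\delta_m(L)=\delta_m^{\rm an}(L)\ge1$.

Suppose the balanced metric is unique. Any minimizer $A$ is a critical point, so $dd^c\varphi_A=dd^c\varphi_0$. Then $\varphi_A-\varphi_0$ is constant, and $A=0$ by the uniqueness noted in Section 2. Hence $F(A)>F(0)$ for all $A\ne0$, and convexity gives $F(tA)\to\infty$. This is condition (c) with $\delta=1$, so $\delta_m(L)>1$. ∎

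## 6. Twists by klt currents

The same argument gives the singular versions [RTZ, Theorems B.3 and B.7, Proposition B.6]. It does not need the openness theorem used there.

Let $\theta=\theta_0+dd^c\psi$, where $\theta_0\in c_1(X)-c_1(L)$ is smooth, $\psi$ is quasi-plurisubharmonic, and $e^{-\psi}$ is integrable. Put $\mu=e^{-\psi}\mu_0$, where $\mu_0$ is a smooth volume form with $-dd^c\log\mu_0=\omega+\theta_0$. Define $F_\delta$, the analytic threshold and balanced metrics using this $\mu$.

The invariant $\delta_m(L;\theta)$ is the infimum over bases of
$$
\operatorname{lct}_\theta(X,D_\sigma)=\sup\{\delta\ge0:\mathcal J(\theta+\delta[D_\sigma])=\mathcal O_X\}=\sup\{\delta\ge0:I_\delta(\sigma)<\infty\},
$$
where $\mathcal J$ denotes the multiplier ideal. This formula takes the place of (L). At the end of Section 4 it gives $\operatorname{lct}_\theta(X,D_s)\ge\gamma$, which suffices.

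**Theorem C.** *Theorems A and B hold in this setting, with $\delta_m(L;\theta)$ in place of $\delta_m(L)$.*

*Proof.* Smoothness of $\mu$ was otherwise used only in the two applications of Lemma 2. We extend that lemma by the following regularization theorem [BK]: if $\alpha$ is a Kähler form on $X$, every $\alpha$-plurisubharmonic function is a decreasing limit of smooth ones.

Suppose that $c_1(M)-\delta c_1(L)$ is a Kähler class, and that $g$ is a singular metric on $M$ with curvature current at least $\delta\omega$. Then $g$ is an increasing limit of smooth metrics $g_j$ with curvature at least $\delta\omega$. By monotone convergence, the compact unit balls in $W$ defined by the $g_j$ decrease to $\{u:\|u\|_A\le1\}$. So the dual norms decrease to
$$
\|\xi\|_A=\max\{|\xi(u)|:\|u\|_A\le1\}.
$$
Convexity passes to the limit. Thus Lemma 2 holds for $g$ whenever $\xi$ is nonzero on some section of finite norm.

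In Proposition 3, take $g=h^ke^{-\psi}$, with $k$ also large enough that $(k-\delta)\omega+dd^c\psi\ge0$. All the norms are finite and continuous in $A$, and $\sum_j|u_j|_g^2$ is comparable to $\mu$. The proof is unchanged.

In Theorem B(ii), choose a line bundle $R$ with a nonzero section $r$ such that $c_1(R)+[\theta]$ is Kähler. Put $M=R-K_X$, and define $g$ by $|u|_g^2=|u/r|^2\mu$ for sections $u$ of $K_X+M=R$. Its curvature is $\omega+\theta+[\operatorname{div}r]\ge\omega$.

Since $\psi$ is bounded above, a section $u\in W$ of finite norm has $u/r\in L^2(\mu_0)$. Then $u/r$ has no poles, so it is constant. For any $\xi$ with $\xi(r)=1$ we therefore have $\|\xi\|_A^2=1/Z_1(A)$. This gives the convexity of $F(tA)$, and the rest of Section 5 is unchanged. ∎
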